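\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Hdr}{H_{\mathrm{dR}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Effective de Rham Cohomology of Hypersurfaces -- A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Scheiblechner's theorem that, for a smooth
hypersurface $X\subseteq\C^n$ of degree $d$, every class in $\Hdr^p(X)$
contains a polynomial form of degree $d^{\Oh(pn)}$. The residue map is obtained
from a single substitution that is linear in an auxiliary variable, and this
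replaces the recursive constructions of the original proof. The argument also
lowers the bound to $(p+1)(2d^n+2d+1)$.
\end{abstract}

\section{Introduction}
Let $X\subseteq\C^n$ be a smooth hypersurface of degree $d$. By Grothendieck's
comparison theorem~\cite{gro:66}, the singular cohomology of $X$ with complex
coefficients is computed by differential forms with polynomial coefficients.
We ask how large the degrees of these forms have to be. More precisely, we
want to bound the least integer $\deg(\Hdr^p(X))$ such that every class in the
algebraic de Rham cohomology $\Hdr^p(X)$ contains a form of at most that
degree.

\subsection{Motivation}
With such a bound, closed forms spanning the cohomology can be found by solving
a linear system of known size. Degree bounds play this role in the algorithms
for connected components in~\cite{bus:09} and for the Betti numbers of smooth
projective varieties in~\cite{sch:09}. As explained in~\cite{sch:12}, the
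question was raised by Yakovenko. Its answer is needed to write down
Gauss--Manin connections explicitly, with a view to extending the work on the
infinitesimal Hilbert 16th problem in~\cite{bny:10}.

\subsection{Known Cases}
The first general bound for hypersurfaces is due to
Scheiblechner~\cite{sch:12}, who proved for $d\ge3$ that
\begin{equation}\label{eq:old}
\deg(\Hdr^p(X))\le(p+1)(d+1)(2d^n+d)^{p+1}.
\end{equation}
He starts from a theorem of Deligne and Dimca on pole orders in the complement
of a hypersurface. The difficulty is to pass from the complement to $X$, that
is, to take residues at poles of higher order while controlling degrees.
Following Monsky~\cite{mon:68} and Hartshorne~\cite{har:75}, he identifies the
completion of the polynomial ring along $X$ with a power series ring in $T$
over the coordinate ring of $X$, in such a way that the equation $f$ of $X$
becomes $T$. The isomorphism is built by successive lifting modulo the powers
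of $f$, using the effective Nullstellensatz, and is then inverted by a second
recursion. The Gysin sequence shows that every class on $X$ is a residue.

The sequel~\cite{sch:gen} extends this method to smooth affine varieties of
dimension $m$ and degree $D$, with the bound $(pD)^{\Oh(pm)}$. We know of no
other proof of~\eqref{eq:old}.

\subsection{Main Result}
We prove for all $d\ge1$ and $p\ge0$ that
$$
\deg(\Hdr^p(X))\le(p+1)(2d^n+2d+1),
$$
which implies~\eqref{eq:old} (see Theorem~\ref{thm:main}).

Our observation is that no isomorphism is needed. It is enough to send $f$ to
$T$ \emph{times a unit}, and the substitution $x\mapsto x+Tg(x)$ does so for
any polynomial vector field $g$ with $\ud f(g)=1$ on $X$. Nothing has to be
lifted, the substitution is never inverted, and the degree estimate comes from
assigning a weight to $T$. We quote the same two results as~\cite{sch:12}, the
effective Nullstellensatz and the pole order bound. We use neither the Gysin
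sequence nor any statement proved in~\cite{sch:12,sch:gen}.

The plan of combining those two results by extracting the coefficient of
$\ud T/T$ is Scheiblechner's, and our substitution agrees to first order with
his change of coordinates. It is an algebraic version of Leray's tube around a
hypersurface~\cite{ler:59}. The principle that a residue does not depend on the
local parameter is classical (see, e.g.,~\cite[Chapter II]{ser:59}). The first
step in the proof of Theorem~\ref{thm:main} is the usual diagram chase behind
the Gysin sequence.

\section{Preliminaries}\label{sec:prelim}
Throughout, $A:=\C[X_1,\ldots,X_n]$, and $f\in A$ is squarefree of degree
$d\ge1$ with smooth zero set $X=\mZ(f)$. Thus
$f,\partial_1f,\ldots,\partial_nf$ have no common zero. The coordinate rings of
$X$ and of $\C^n\setminus X$ are $B:=A/(f)$ and $A_f:=A[1/f]$.

We write $\Om_A^\bullet$ for the complex of polynomial differential forms. It
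is exact in positive degrees by the Poincar\'e lemma. It is a subcomplex of
$\Om^\bullet_{A_f}$, which consists of the forms $\alpha/f^s$ with
$\alpha\in\Om_A^\bullet$ and $s\ge0$. The de Rham cohomology of
$\C^n\setminus X$ is the cohomology of $\Om^\bullet_{A_f}$, and that of $X$ is
the cohomology of
$$
\Om_B^\bullet=\Om_A^\bullet\big/
\big(f\,\Om_A^\bullet+\ud f\wedge\Om_A^{\bullet-1}\big).
$$
A bar denotes the image of a polynomial form in $\Om_B^\bullet$, and all these
complexes are zero in negative degrees.

Degrees of forms are counted as in~\cite{sch:12}. On $\Om_A^\bullet$ we use the
total degree in which each $X_i$ and each $\ud X_i$ has degree one, with
$\deg0=-\infty$. The degree of a form in $\Om_B^\bullet$ is the least degree of
a preimage in $\Om_A^\bullet$. In both complexes we have
\begin{equation}\label{eq:rules}
\deg(\sigma+\tau)\le\max\{\deg\sigma,\deg\tau\},\quad
\deg(\sigma\wedge\tau)\le\deg\sigma+\deg\tau,\quad
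\deg\ud\sigma\le\deg\sigma.
\end{equation}

We now state the two results that we quote.

\begin{theorem}[Koll\'ar~\cite{koll:88}]\label{thm:kollar}
Let $n\ge2$ and $d\ge3$. If $h_1,\ldots,h_r\in A$ have degree at most $d$ and no
common zero, then $1=\sum_ig_ih_i$ for some $g_i\in A$ with
$\deg(g_ih_i)\le d^n$.
\end{theorem}

Applied to $f$ and its partial derivatives, this gives $g_1,\ldots,g_n\in A$
with
\begin{equation}\label{eq:field}
\sum_{i=1}^ng_i\,\partial_if\equiv1\pmod f,\qquad\deg g_i\le d^n.
\end{equation}
In the cases that Theorem~\ref{thm:kollar} leaves out, \eqref{eq:field} is
elementary. For $n=1$ use the Euclidean algorithm. For $d\le2$ the
$\partial_if$ are affine linear. So either $1$ is a $\C$-linear combination of
them, or they have a common zero $c\notin X$, in which case
$\sum_i(X_i-c_i)\partial_if=2f-2f(c)$ with $f(c)\ne0$.

\begin{theorem}[Deligne and Dimca~\cite{ded:90,dimc:90}]\label{thm:dd}
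Let $F\in\C[X_0,\ldots,X_n]$ be nonconstant, homogeneous and squarefree, and
let $q\ge1$. Every class in $\Hdr^q(\proj^n\setminus\mZ(F))$ contains a form
that reads $\tilde\alpha/F^q$ in homogeneous coordinates, where $\tilde\alpha$
is a homogeneous polynomial $q$-form of degree $q\deg F$.
\end{theorem}

For this formulation see~\cite[Corollary 6.1.32]{dimc:92}. As
in~\cite{sch:12}, we take $F=X_0^{d+1}f(X_1/X_0,\ldots,X_n/X_0)$, so that
$\proj^n\setminus\mZ(F)=\C^n\setminus X$, and put $X_0=1$. Then every closed
$\omega\in\Om^q_{A_f}$ with $q\ge1$ can be written as
\begin{equation}\label{eq:pole}
\omega=\frac{\alpha}{f^q}+\ud\theta,\qquad\alpha\in\Om_A^q,\quad
\theta\in\Om^{q-1}_{A_f},\quad\deg\alpha\le q(d+1).
\end{equation}

\section{Effective Residue Map}
The following theorem lists all that we need to know about residues.

\begin{theorem}\label{thm:res}
There are $\C$-linear maps $\Res\colon\Om^q_{A_f}\to\Om_B^{q-1}$, $q\ge0$, such
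that
\begin{enumerate}
\item[\rm(a)] $\Res\circ\,\ud=-\ud\circ\Res$,
\item[\rm(b)] $\Res\big(\frac{\ud f}{f}\wedge\eta+\gamma\big)=\ol\eta$ for all
$\eta\in\Om_A^{q-1}$ and $\gamma\in\Om_A^q$,
\item[\rm(c)] $\deg\Res(\alpha/f^s)\le\deg\alpha+s(2d^n+d)$ for all
$\alpha\in\Om_A^q$ and $s\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda^q$ be the space of formal Laurent series
$$
\lambda=\sum_{\nu}T^\nu\Big(\sigma_\nu+\frac{\ud T}{T}\wedge\tau_\nu\Big),
\qquad\sigma_\nu\in\Om_B^q,\quad\tau_\nu\in\Om_B^{q-1},
$$
in which only finitely many negative $\nu$ occur. These series are multiplied
and differentiated term by term, so that
\begin{equation}\label{eq:diff}
\ud\lambda=\sum_\nu T^\nu\Big(\ud\sigma_\nu+
\frac{\ud T}{T}\wedge(\nu\sigma_\nu-\ud\tau_\nu)\Big).
\end{equation}
With the $g_i$ from~\eqref{eq:field}, define a homomorphism of $\C$-algebras by
$$
\varphi\colon A\to\Lambda^0=B((T)),\qquad X_i\mapsto\ol X_i+T\,\ol g_i.
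$$
To compute $\varphi(f)$, expand
$f(X_1+Tg_1,\ldots,X_n+Tg_n)=\sum_{k=0}^df_kT^k$ in $A[T]$. Then $f_0=f$,
$f_1=\sum_ig_i\partial_if$, and $\deg f_k\le kd^n+d$. Since $\ol f_0=0$ and
$\ol f_1=1$, we get
$$
\varphi(f)=Tu,\qquad\text{where}\quad u:=1+\sum_{k=2}^d\ol f_k\,T^{k-1}.
$$
This element is invertible, because $u^{-1}=\sum_{j\ge0}(1-u)^j$ in $B[[T]]$.
Hence $\varphi$ extends to $A_f$. Like every substitution, it extends further
to forms by $\ud X_i\mapsto\ud\varphi(X_i)$, and the resulting map
$\varphi\colon\Om^\bullet_{A_f}\to\Lambda^\bullet$ respects $\wedge$ and $\ud$.
We define
$$
\Res(\omega):=\text{the coefficient $\tau_0$ of $\frac{\ud T}{T}$ in }
\varphi(\omega).
$$

(a) This is the term $\nu=0$ of~\eqref{eq:diff}.

(b) Let dots stand for terms with $\nu\ge1$, and note that
$\ud T=T\frac{\ud T}{T}$ is such a term. We have $\varphi(X_i)=\ol X_i+\cdots$
and $\varphi(\ud X_i)=\ud\ol X_i+\cdots$, and therefore
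$\varphi(\eta)=\ol\eta+\cdots$ and $\varphi(\gamma)=\ol\gamma+\cdots$. Also
$\varphi(\frac{\ud f}{f})=\frac{\ud T}{T}+u^{-1}\ud u=\frac{\ud T}{T}+\cdots$.
Hence
$$
\varphi\Big(\frac{\ud f}{f}\wedge\eta+\gamma\Big)
=\ol\gamma+\frac{\ud T}{T}\wedge\ol\eta+\cdots.
$$

(c) Put $w:=2d^n+d$. Say that $\lambda$ has \emph{weight at most $e$} if
$$
\deg\sigma_\nu\le e+\nu w\quad\text{and}\quad\deg\tau_\nu\le e+\nu w
\qquad\text{for all }\nu.
$$
In other words, $T$ is given the weight $-w$. By~\eqref{eq:rules}
and~\eqref{eq:diff}, bounds on the weight are preserved by sums and by $\ud$,
and they add up under products. Each $\varphi(X_i)$ has weight at most $1$,
hence so does $\varphi(\ud X_i)$, and thus $\varphi(\alpha)$ has weight at most
$\deg\alpha$. For $k\ge2$ we have
$$
\deg f_k\le kd^n+d\le(k-1)w,
$$
so $1-u$ has weight at most $0$. The same holds for $u^{-1}=\sum_j(1-u)^j$, as
only finitely many $j$ contribute to each power of $T$. It follows that
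$\varphi(\alpha/f^s)=T^{-s}u^{-s}\varphi(\alpha)$ has weight at most
$\deg\alpha+sw$. For the coefficient $\tau_0$ this is the assertion.
\end{proof}

\begin{example}
Let $n=1$, let $h\in A_f$, and let $\zeta$ be a root of $f$. Then
$a:=g_1(\zeta)=1/f'(\zeta)$, and the value of $\Res(h\,\ud X_1)\in B$ at
$\zeta$ is the coefficient of $T^{-1}$ in $a\,h(\zeta+aT)$. This is the
ordinary residue of $h$ at $\zeta$.
\end{example}

The main result now follows in a few lines.

\begin{theorem}\label{thm:main}
Let $X\subseteq\C^n$ be a smooth hypersurface of degree $d\ge1$, and let
$p\ge0$. Then
$$
\deg(\Hdr^p(X))\le(p+1)(2d^n+2d+1)\le(p+1)(d+1)(2d^n+d)^{p+1}.
$$
\end{theorem}

\begin{proof}
Represent a given class by a closed form $\ol\eta$, where $\eta\in\Om_A^p$.
Closedness means that $\ud\eta=f\beta+\ud f\wedge\beta'$ with polynomial forms
$\beta$ and $\beta'$. Therefore
$$
\ud\Big(\frac{\ud f}{f}\wedge\eta\Big)=-\frac{\ud f}{f}\wedge\ud\eta
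=-\ud f\wedge\beta.
$$
In particular, the polynomial $(p+2)$-form $\ud f\wedge\beta$ is closed. By the
Poincar\'e lemma it equals $\ud\gamma$ for some $\gamma\in\Om_A^{p+1}$. Then
$\frac{\ud f}{f}\wedge\eta+\gamma$ is closed, and~\eqref{eq:pole} gives
$$
\frac{\ud f}{f}\wedge\eta+\gamma=\frac{\alpha}{f^{p+1}}+\ud\theta,
\qquad\deg\alpha\le(p+1)(d+1).
$$
Apply $\Res$ to both sides. Parts (a) and (b) of Theorem~\ref{thm:res} yield
$$
\ol\eta=\Res\Big(\frac{\alpha}{f^{p+1}}\Big)-\ud\Res(\theta).
$$
So $\Res(\alpha/f^{p+1})$ is closed and represents the given class. By part
(c), its degree is at most
$$
(p+1)\big((d+1)+(2d^n+d)\big)=(p+1)(2d^n+2d+1).
$$
The second inequality of the theorem holds because $d+1$ and $2d^n+d$ are both
at least $2$, so that their sum is at most their product.
\end{proof}

\begin{example}
We revisit the plane curve $f=xy^2-x-1$ from~\cite{sch:12}, where the residues
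at simple poles are computed. Since $x\,\partial_xf=f+1$, we may take
$g=(x,0)$. The substitution is $(x,y)\mapsto(x+Tx,y)$, and it sends $f$ to $T$.
Taylor's formula now handles poles of every order $s\ge1$: for $h\in\C[x,y]$
we have, on the curve,
$$
\Res\Big(\frac{h}{f^s}\,\ud x\wedge\ud y\Big)
=\frac{x^s\,\partial_x^{s-1}h}{(s-1)!}\,\ud y.
$$
For the first cohomology of this curve, Theorem~\ref{thm:main} gives the degree
bound $50$, whereas~\eqref{eq:old} gives $3528$.
\end{example}

\begin{thebibliography}{99}

\bibitem{bny:10}
G.~Binyamini, D.~Novikov, and S.~Yakovenko.
On the number of zeros of Abelian integrals.
\emph{Invent.\ Math.}, 181:227--289, 2010.

\bibitem{bus:09}
P.~B\"urgisser and P.~Scheiblechner.
On the complexity of counting components of algebraic varieties.
\emph{J.~Symbolic Comput.}, 44(9):1114--1136, 2009.

\bibitem{ded:90}
P.~Deligne and A.~Dimca.
Filtrations de Hodge et par l'ordre du p\^ole pour les hypersurfaces
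singuli\`eres.
\emph{Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4)}, 23(4):645--656, 1990.

\bibitem{dimc:90}
A.~Dimca.
On the Milnor fibrations of weighted homogeneous polynomials.
\emph{Compositio Math.}, 76(1--2):19--47, 1990.

\bibitem{dimc:92}
A.~Dimca.
\emph{Singularities and Topology of Hypersurfaces}.
Universitext. Springer, 1992.

\bibitem{gro:66}
A.~Grothendieck.
On the de Rham cohomology of algebraic varieties.
\emph{Publ.\ Math.\ IH\'ES}, 29:95--103, 1966.

\bibitem{har:75}
R.~Hartshorne.
On the de Rham cohomology of algebraic varieties.
\emph{Publ.\ Math.\ IH\'ES}, 45:5--99, 1975.

\bibitem{koll:88}
J.~Koll\'ar.
Sharp effective Nullstellensatz.
\emph{J.~Amer.\ Math.\ Soc.}, 1(4):963--975, 1988.

\bibitem{ler:59}
J.~Leray.
Le calcul diff\'erentiel et int\'egral sur une vari\'et\'e analytique complexe
(Probl\`eme de Cauchy, III).
\emph{Bull.\ Soc.\ Math.\ France}, 87:81--180, 1959.

\bibitem{mon:68}
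P.~Monsky.
Formal cohomology: II. The cohomology sequence of a pair.
\emph{Ann.\ of Math.}, 88(2):218--238, 1968.

\bibitem{sch:09}
P.~Scheiblechner.
Castelnuovo--Mumford regularity and computing the de Rham cohomology of smooth
projective varieties.
arXiv:0905.2212, 2009.

\bibitem{sch:12}
P.~Scheiblechner.
Effective de Rham cohomology -- the hypersurface case.
arXiv:1112.2489, 2011.

\bibitem{sch:gen}
P.~Scheiblechner.
Effective de Rham cohomology -- the general case.
arXiv:1203.5706, 2012.

\bibitem{ser:59}
J.-P.~Serre.
\emph{Groupes alg\'ebriques et corps de classes}.
Hermann, Paris, 1959.

\end{thebibliography}

\end{document}
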